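\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bQ}{\mathbf{Q}}

\begin{document}

\title{Rounded Expected Utility Maximization:\\
Savage's Theorem with Half of the Sure-Thing Principle and No Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the deciders who compute an expected utility, with nonstandard probabilities and nonstandard utilities, and then round it. Ordinary expected utility, Lehmann's qualitative utility, order-of-magnitude reasoning and the max-min criterion of possibility theory are all of this form. In Savage's framework, under solvability assumptions, a preference is a rounded expected utility if and only if it is a weak order with a worst outcome, satisfies one direction of the sure-thing principle, and has commuting certainty equivalents. No continuity, strict monotonicity or objective lottery is assumed. The number field is constructed from the preference, by resolution of singularities. It follows that any finitely many strict preferences of such a decider are shared by an ordinary expected utility maximizer.

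JEL no.: D81. Keywords: Subjective Probability, Nonstandard Utilities, Qualitative Decision Theory, Sure-Thing Principle.
\end{abstract}

\section{Introduction}

Qualitative decision rules are usually presented as rivals of expected utility. Lehmann~\cite{Leh} suggested that both belong to a single theory, in which expectations are nonstandard numbers and negligible differences between them are ignored. He showed that some qualitative rules arise in this way. This paper proves a converse. Under solvability assumptions, \emph{every} preference that obeys three elementary postulates is a nonstandard expected utility followed by a rounding.

Imagine a committee of four that must fund one of several risky projects. The first member computes expected benefits and acts on any difference, however small. The second disregards a difference that is negligible next to the main stake. The third looks only at orders of magnitude. The fourth uses no numbers: she likes a project to the extent that it has a scenario that is both plausible and good.

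The last three reject the sure-thing principle. They may strictly prefer one small project to another, and become indifferent once a large common prize is attached to both. But none of them would \emph{reverse} the ranking, or break a tie, because of that prize. They all keep one half of the principle.

They agree on another point. Suppose that a ticket paying $x$ if it rains is worth $y$ to you, and that a ticket paying $x$ if your team wins is worth $z$. Compare a ticket paying $y$ if your team wins with a ticket paying $z$ if it rains. Each is the prize $x$ discounted for the same two risks, in a different order. All four members find such tickets equally good.

We show that these two points of agreement suffice. A decider who shares them, and who has enough events and prizes to compare, has an additive probability and a utility with values in an ordered field. She differs from a Bayesian only in the precision with which she reads her expectations. The rounding is not assumed to have any particular form. It is derived, together with the field.

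The difficulty is the following. When preferences are strictly monotone, a field can be built by cancelling and then forming differences and fractions. When small terms are absorbed by large ones, cancellation fails. For the fourth member, all formal differences are zero. The digits that the decider has discarded must be invented, in a way that respects all sums and products at once. We obtain them from Hironaka's theorem on resolution of singularities.

\section{Background}

We work in the framework of Savage~\cite{Sav}. There is a set $S$ of states, a Boolean algebra $\cH$ of subsets of $S$, called events, and a set $X$ of outcomes. One outcome $o$ is distinguished, and may be thought of as getting nothing. An \emph{act} is a map from $S$ to $X$ that takes finitely many values, each on an event. Outcomes are identified with constant acts.

The act $f_Ag$ agrees with $f$ on $A$ and with $g$ on the complement $A^c$. We abbreviate $f_Ao$ to $fA$, so that $xA$ is the bet that pays $x$ on $A$. The act $f$ is \emph{supported} by $A$ if $f=fA$. If $f$ is supported by $A$ and $g$ by $A^c$, we write $f+g$ for $f_Ag$.

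A \emph{preference} is a binary relation $\succeq$ on acts, with strict part $\succ$ and symmetric part $\sim$. We assume throughout that $x\succ o$ for some outcome $x$. In this notation the sure-thing principle reads
\begin{equation}\label{eq:stp}
fA\succeq gA\iff f_Ah\succeq g_Ah .
\end{equation}

An element $a$ of an ordered field $K$ is \emph{finite} if $|a|\le n$ for some positive integer $n$, and \emph{infinitesimal} if $n|a|\le1$ for all $n$. We write $O_K$ for the ring of finite elements, $O_K^+$ for its nonnegative part, and $I_K$ for the interval $[0,1]$ of $K$. Every ordered field is a subfield of a nonstandard model of the reals, so its elements may be regarded as nonstandard real numbers.

\section{Rounded utilities}

\begin{definition}
A \emph{rounding} is an equivalence relation $\approx$ on $I_K$ whose classes are convex and such that, for all $a,b,c\in I_K$ with $a\approx b$,
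\begin{enumerate}
\item $ca\approx cb$, and
\item $a+c\approx b+c$ whenever both sums are in $I_K$.
\end{enumerate}
We write $a\gtrsim b$ if $a\ge b$ or $a\approx b$.
\end{definition}

The relation $\gtrsim$ is complete and transitive, and is preserved by the two operations.

\begin{definition}
A preference is a \emph{rounded expected utility} if there are an ordered field $K$, a finitely additive probability $p:\cH\to I_K$, a function $u:X\to I_K$ with $u(o)=0$, and a rounding such that
\[
f\succeq g\iff U(f)\gtrsim U(g),\qquad\text{where}\quad
U(f)=\sum_x u(x)\,p(f^{-1}(x)).
\]
\end{definition}

The bound on $u$ does not exclude unbounded real utilities, since these may be multiplied by a positive infinitesimal. Here are some roundings. The letter $n$ stands for a positive integer that may depend on $a$ and $b$.
\begin{enumerate}
\item $a=b$. This gives exact nonstandard expected utility.
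\item $a-b$ is infinitesimal. This gives ordinary real expected utility.
\item $a=b=0$, or $a/b-1$ is infinitesimal. This is the \emph{qualitative equivalence} of~\cite{Leh}.
\item $a\le nb$ and $b\le na$. Only orders of magnitude survive, and a sum is equivalent to its largest term.
\item $a^n\le nb$ and $b^n\le na$. This one is discussed in the next section.
\item $|a-b|\le n\epsilon^2\max(a,b)$, for a fixed infinitesimal $\epsilon>0$. This decider notices relative differences of order $\epsilon$, but not those of order $\epsilon^2$.
\end{enumerate}

\section{Possibilistic criteria as Rounded Expected Utility Maximization}

Let $S$ be finite. Give each state a plausibility $\kappa(s)$ and each outcome a grade $\mu(x)$, both in $\{0,\dots,m\}$, with $\max\kappa=m\geq1$ and $\mu(o)=0$. The optimistic criterion of Dubois and Prade~\cite{DP} ranks acts by
\[
\ell(f)=\max_s\min\bigl(\kappa(s),\mu(f(s))\bigr).
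\]
Under rounding 5 we have $a+b\approx\max(a,b)$ and $ab\approx\min(a,b)$. Put $e_0=0$ and $e_m=1$, and choose positive infinitesimals $e_1,\dots,e_{m-1}$ with $e_i<e_{i+1}^n$ for all $n$. No two of these numbers are equivalent. Let $p(s)$ be proportional to $e_{\kappa(s)}$ and let $u(x)=e_{\mu(x)}$. Then $U(f)\approx e_{\ell(f)}$, so the criterion is a rounded expected utility. Widely spaced weights of this kind are used in~\cite{FS}.

Everything in this paper has a mirror image, obtained by reversing the preference. There $o$ is the best outcome and $u$ measures losses. The mirror image of the criterion above is the pessimistic one, which is Maximin when $\kappa$ is constant.

\section{Postulates}\label{sec:post}

Our postulates, for all acts $f,g,h$, outcomes $x,y,z$ and events $A,B$, are the following.
\begin{description}
\item[B1] $\succeq$ is complete and transitive, and $f\succeq o$.
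\item[B2] If $fA\succeq gA$, then $f_Ah\succeq g_Ah$.
\item[B3] If $y\sim xA$ and $z\sim xB$, then $yB\sim zA$.
\end{description}
{\bf B2} is one direction of~(\ref{eq:stp}). {\bf B3} is the condition on tickets from the Introduction. It involves only one-stage bets, and does not presuppose that $A$ and $B$ are independent.

Every rounded expected utility satisfies the three postulates. {\bf B1} is clear. {\bf B2} holds because $U(f_Ah)=U(fA)+U(hA^c)$. For {\bf B3}, if $u(y)\approx u(x)p(A)$ and $u(z)\approx u(x)p(B)$, then
\[
u(y)p(B)\approx u(x)p(A)p(B)\approx u(z)p(A).
\]

For the converse we need a supply of events and outcomes.

\begin{definition}
A preference is \emph{rich} if, for all $f$, $x$ and $A$:
\begin{description}
\item[R1] $f\sim y$ for some outcome $y$;
\item[R2] if $f\preceq xA$, then $f\sim xB$ for some event $B\subseteq A$;
\item[R3] $xB\sim x(A\setminus B)$ for some event $B\subseteq A$.
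\end{description}
\end{definition}

These are solvability conditions in the sense of~\cite{KLST}. When $o$ is a worst outcome, {\bf R2} and {\bf R3} hold in Savage's theory. He does not require {\bf R1}. The three conditions impose no Archimedean restriction, as the proof of Corollary~\ref{co:ext} will show.

\section{Representation Result}

\begin{theorem}\label{th:main}
A rich preference satisfies {\bf B1}, {\bf B2} and {\bf B3} if and only if it is a rounded expected utility.
\end{theorem}

The proof has two parts. Appendix~\ref{app:B} shows that indifference classes can be added and multiplied, and that they generate a structure of the following kind.

\begin{definition}
A \emph{scale} is a commutative semiring $L$, with $0\ne1$, such that:
\begin{enumerate}
\item the relation $a\le b$, defined by ``$b=a+d$ for some $d$'', is a total order;
\item if $a\le b$, then $a=bc$ for some $c\le1$;
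\item every element is at most $1+\dots+1$, for some number of terms.
\end{enumerate}
\end{definition}

Neither operation is assumed to be cancellative. Appendix~\ref{app:A} shows that scales nevertheless come from fields.

\begin{theorem}\label{th:lift}
For every countable scale $L$ there are an ordered field $K$ and a surjective semiring homomorphism $\lambda:O_K^+\to L$.
\end{theorem}

Such a $\lambda$ is monotone, so $\lambda(a)=\lambda(b)$ defines a rounding. An ultraproduct then removes the restriction to countable scales. In general $p$ and $u$ are not unique, since the preference says nothing about the discarded digits.

Two consequences follow. The first says that the three postulates imply every restriction that ordinary expected utility places on finitely many strict preferences.

\begin{corollary}\label{co:finite}
Let $\succeq$ be rich and satisfy {\bf B1}--{\bf B3}, or more generally let it be any rounded expected utility. If $f_i\succ g_i$ for $i=1,\dots,n$, then there are a real probability and a real utility under which each $f_i$ has strictly larger expectation than $g_i$.
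\end{corollary}

\begin{proof}
We have $U(f_i)>U(g_i)$ in $K$. The acts involve finitely many outcomes and generate a finite algebra. Together with the conditions defining a probability, these inequalities form a finite polynomial system with integer coefficients. The unknowns are the utilities of the outcomes and the probabilities of the atoms. The system has a solution in the real closure of $K$, and so, by Tarski's theorem, in the reals. Place the mass of each atom on one of its points.
\end{proof}

The second consequence concerns preferences that are not rich. An \emph{extension} of $\succeq$ is a preference with a larger set of outcomes, the same $o$, and a state space that maps onto $S$, such that events pull back to events and the original acts keep their order.

\begin{corollary}\label{co:ext}
A preference is a rounded expected utility if and only if it has a rich extension satisfying {\bf B1}--{\bf B3}.
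\end{corollary}

\begin{proof}
A representation of an extension restricts to a representation of $\succeq$. Conversely, given a representation, take the state space $S\times[0,1)$, the interval being that of $K$. Events are finite unions of sets $A\times[a,b)$, and such a set has probability $p(A)(b-a)$. Add an outcome of utility $c$ for each $c\in I_K$, and keep the rounding. Then {\bf R1} holds. By shortening intervals, we find in each event $A$ a subevent of probability $c\,p(A)$, for any $c\in I_K$. Taking $c=1/2$ gives {\bf R3}. In {\bf R2}, take $B=A$ if $U(f)\ge U(xA)$, and otherwise take $c=U(f)/U(xA)$.
\end{proof}

Richness cannot simply be omitted from Theorem~\ref{th:main}. Kraft, Pratt and Seidenberg~\cite{KPS} found a strict linear order of the subsets of five states that satisfies de Finetti's axioms and agrees with no probability. With two outcomes it defines a preference satisfying {\bf B1} and {\bf B2}. {\bf B3} holds trivially, because only constant acts have certainty equivalents. By Corollary~\ref{co:finite}, this preference is not a rounded expected utility.

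Nor can {\bf B3} be omitted. Take a noncommutative ordered division ring, such as Hilbert's~\cite{Hil}. Let $S$ be its interval $[0,1)$, with finite unions of intervals $[a,b)$ as events and length as $p$. Let $X$ be its interval $[0,1]$, with $o=0$, and rank acts by $\sum_x x\,p(f^{-1}(x))$. This preference is rich and satisfies {\bf B1} and the whole of~(\ref{eq:stp}). But {\bf B3}, for $x=1$, would require $p(A)p(B)=p(B)p(A)$ for all $A$ and $B$.

\section{Comparison with previous work}

Lehmann~\cite{Leh,LehTARK} fixes the rounding in advance, works with given mixtures, and requires either the probabilities or the utilities to be standard. He leaves open the case in which both are nonstandard. Theorem~\ref{th:special} below treats that case for rich preferences in Savage's framework. In~\cite{Leh96} he weakens Savage's postulates and derives a comparative probability, without a numerical representation. He credits Dubois with the remark that the two directions of additivity are not equally compelling. That remark is the origin of {\bf B2}. Conditions like {\bf B3} appear in the theory of measurement under the name of event commutativity~\cite{Luce}.

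The lexicographic and nonstandard theories of~\cite{Haus,BBD,LF,Ham,Sch,PA} drop continuity, but retain independence or additivity, and start from given numerical mixtures or payoffs. In~\cite{LF} subjective probabilities turn out to be matrices. Molnar~\cite{Mol} gives a Savage-like axiomatization of nonstandard expected utility by weakening Savage's continuity postulate. Arnborg and Sj\"odin~\cite{AS} derive an ordered field from strictly monotone operations on plausibilities. The unrounded case of our result, part~\ref{it:exact} of Theorem~\ref{th:special}, is close to these works. What is new here is that no cancellation is assumed. The use of ultraproducts in measurement goes back to Narens~\cite{Nar}.

On the qualitative side, particular criteria have been axiomatized one at a time, for instance in~\cite{DP,DPS}. Fargier and Sabbadin~\cite{FS} proved that possibilistic and order-of-magnitude criteria can be refined by expected utility. Theorem~\ref{th:main} extends this conclusion from those two families to all rich preferences that satisfy the postulates.

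The closest general theory is Weng's algebraic expected utility~\cite{Weng}, which specializes that of Chu and Halpern~\cite{CH}. It takes a semiring of plausibilities as given, and its solvability conditions resemble those of a scale. Here the semiring is derived, and is then shown to be the image of ordinary arithmetic. Theorem~\ref{th:lift} also applies to Weng's criterion, for finitely many states and outcomes, whenever his semiring is a scale. That criterion gives each outcome a pair $(v_1,v_2)$ with $v_1+v_2=1$, and takes expectations in both coordinates. Pass to a countable subscale, lift the pair to $(a,b)$, and put $u=a/(a+b)$. Lift the plausibilities as in Appendix~\ref{app:B}. The value of $f$ is then $(\lambda(U(f)),\lambda(1-U(f)))$.

Theorem~\ref{th:lift} is not a formal consequence of the laws of order and arithmetic. Henriksen and Isbell~\cite{HI} showed that a totally ordered commutative ring need not be an image of a totally ordered domain. Fuchs and Shelah~\cite{FuSh} showed that a valuation ring need not be an image of a valuation domain. Building a valuation ring as a union of blow-ups is an idea from Zariski's work~\cite{Zar}. In our proof the decider's scale chooses the point on each blow-up.

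\section{Special roundings}

\subsection{Additional Postulates}

A rounding is \emph{absolute} if $a\approx b$ holds exactly when $|a-b|\approx0$. It is \emph{relative} if $0$ is equivalent only to itself and, for $0<a\le b$, $a\approx b$ holds exactly when $a/b\approx1$. Each kind corresponds to one of the postulates of Savage that we have dropped.
\begin{description}
\item[B4] If $f_Ah\succeq g_Ah$, then $fA\succeq gA$.
\item[B5] If $x\succ y$, and $zA\succ o$ for some outcome $z$, then $xA\succ yA$.
\end{description}
A last postulate says that the loss of an event is noticed exactly when that event is not infinitely unlikely.
\begin{description}
\item[B6] Let $x\succ o$. Then $xA\prec x$ if and only if $S$ has a finite partition into events $E_i$ with $xE_i\preceq xA^c$ for every $i$.
\end{description}

\subsection{Characterization Theorem}

\begin{theorem}\label{th:special}
Let $\succeq$ be rich and satisfy {\bf B1}--{\bf B3}. It has a representation in which the rounding is
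\begin{enumerate}
\item\label{it:abs} absolute, if and only if {\bf B4} holds;
\item\label{it:rel} relative, if and only if {\bf B5} holds;
\item\label{it:exact} equality, if and only if {\bf B4} and {\bf B5} hold;
\item\label{it:qual} qualitative equivalence, if and only if {\bf B5} and {\bf B6} hold.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:C}.

\section{Conclusion}

For rich preferences, half of the sure-thing principle and the commutation of certainty equivalents already force additive probabilities and expected utility. The other half of the principle, and strict monotonicity, only restrict how the result is rounded. Within this class, qualitative and quantitative deciders differ in precision alone.

The theorem concerns complete preferences over acts with finitely many outcomes, measured from a worst or a best outcome. We have not axiomatized deciders who round around a neutral outcome while gains and losses offset each other. It would also be interesting to have a proof of Theorem~\ref{th:lift} that avoids resolution of singularities.

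\appendix

\section{Properties of Scales}\label{app:A}

This appendix proves Theorem~\ref{th:lift}. In a scale, addition and multiplication are monotone, by the definition of the order.

\begin{lemma}\label{le:idem}
A countable scale $L$ in which $1+1=1$ is a homomorphic image of a countable scale in which $1+1\ne1$.
\end{lemma}

\begin{proof}
In $L$ all elements are at most $1$, and addition is the maximum. Let $L'$ be the disjoint union of $L$ and the positive rationals. Keep the operations within each part. For $a\in L$ and a rational $q$, put $q+a=q$ and $qa=a$. The zero of $L'$ is that of $L$, and the unit is the rational $1$.

Both operations are commutative and associative. The only distributive laws that are not immediate are $a(q+q')=a=a+a$ and $a(q+b)=a=a+ab$, for $a,b\in L$. They hold because addition in $L$ is the maximum. The order of $L'$ places $L$ below the rationals, and the equations $q=a+q$ and $a=qa$ supply the new differences and quotients. So $L'$ is a scale. The map that fixes $L$ and sends every rational to the unit of $L$ is a surjective homomorphism.
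\end{proof}

From now on $L$ is a countable scale with $1+1\neq1$. Call $a\in L$ \emph{small} if $na\le1$ for all $n$. Let $D$ be the ring of formal differences of elements of $L$, and let $[a]$ be the image of $a$ in $D$. Thus $[a]=[b]$ means that $a+e=b+e$ for some $e$. By the first condition on a scale, each element of $D$ has the form $\pm[a]$.

\begin{lemma}\label{le:ring}
\begin{enumerate}
\item An element of $L$ is invertible if and only if it is not small. The small elements form an ideal that is closed downwards.
\item If $[a]=[b]$ and one of $a,b$ is invertible, then $a=b$.
\item $D$ is a local $\bQ$-algebra. Its units are the elements $\pm[a]$ with $a$ invertible, and a unit determines both the sign and $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every element $\ge1$ is invertible, by the second condition on a scale. In particular the positive integers are. If $a$ is not small, then some $na$ is at least $1$, so $a$ is invertible. If $a$ is small and $ac=1$, choose $n\ge c$. Then $2=2ac\le2na\le1$, which gives $2=1$, a contradiction. The last claim follows from $a+b\le2\max(a,b)$ and from $ac\le na$ for $c\le n$.

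(2) First suppose that $e+d=e$ for some $e$. Write $n=e+e'$ for an integer $n\ge1$. Then $n+d=n$, hence $n+nd=n$, and so $1+d=1$. It follows that $1+kd=1$ for all $k$, so $d$ is small.

Now let $[a]=[b]$ with, say, $b=a+d$. Then $(a+e)+d=a+e$ for some $e$. So $1+d=1$ and $d$ is small. If $a$ were small, $b$ would be small too. Hence $a$ is invertible. From $a^{-1}+a^{-1}d=a^{-1}$ and the previous paragraph we get $1+a^{-1}d=1$. Therefore $b=a$.

(3) If $a$ is invertible and $b$ is arbitrary, then $a+b$ is invertible, so $[a]+[b]\ne0$ by (2). In particular $D\neq0$. Suppose that $[a]$ has the inverse $\pm[b]$. The minus sign would give $[1]+[ab]=0$, which was just excluded. So $[ab]=[1]$, and $ab=1$ by (2). This describes the units, and the same two facts give uniqueness. The nonunits are the elements $\pm[a]$ with $a$ small. They are closed under addition, by (1) and because $[b]-[a]=[d]$ with $d\le b$ when $a\le b$. So $D$ is local. It contains $\bQ$ because the positive integers are invertible.
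\end{proof}

We identify the group $L^\times$ of invertible elements with its image in $D$. The units of $D$ are then the disjoint union of $L^\times$ and $-L^\times$.

The ring $D$ forgets every $d$ with $1+d=1$. To keep track of such elements, we attach them to coordinates.

\begin{definition}
A \emph{chart} consists of
\begin{itemize}
\item the local ring $R$ of a smooth irreducible variety over $\bQ$, at a point that need not be closed;
\item a local homomorphism $\varphi:R\to D$;
\item \emph{marked} elements $z_1,\dots,z_r$, with $r\ge0$, that are part of a regular system of parameters of $R$;
\item \emph{labels} $\sigma_1,\dots,\sigma_r\in L$ with $[\sigma_i]=\varphi(z_i)$.
\end{itemize}
A \emph{monomial} is an element $m=e\,z_1^{\alpha_1}\cdots z_r^{\alpha_r}$, where $\alpha_i\ge0$ and $e$ is a unit of $R$ with $\varphi(e)\in L^\times$. Its value is $\lambda(m)=\varphi(e)\,\sigma_1^{\alpha_1}\cdots\sigma_r^{\alpha_r}\in L$.
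\end{definition}

The $z_i$ are pairwise non-associate primes of $R$, so the expression of $m$ is unique. Hence $\lambda$ is well defined and multiplicative, and $[\lambda(m)]=\varphi(m)$. Also, $m$ and $-m$ are never both monomials.

A second chart \emph{extends} the first if its ring contains $R$, its homomorphism extends $\varphi$, and each $z_i$ is a monomial of value $\sigma_i$ in it. All monomials then remain monomials and keep their values.

\begin{lemma}\label{le:adjoin}
For each $a\in L$, every chart has an extension with a monomial of value $a$.
\end{lemma}

\begin{proof}
Extend $\varphi$ to $R[y]$ by $y\mapsto[a]$, and localize at the preimage of the maximal ideal of $D$. The result is a local ring of a smooth variety, in which $z_1,\dots,z_r$ are still part of a regular system of parameters. If $a$ is invertible, then $y$ is a unit, and is a monomial of value $a$. If $a$ is small, then the new maximal ideal is generated by $y$ and the old one. In that case mark $y$, with label $a$.
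\end{proof}

We use the following form of Hironaka's theorem~\cite{Hir}. It is Theorem~1.3 of~\cite{BM}, applied to the marked ideal $(W,W,E,\mathcal I,1)$.

\medskip\noindent
{\bf Principalization.} \emph{Let $W$ be a smooth irreducible variety over a field of characteristic zero, $E$ a simple normal crossings divisor on $W$, and $\mathcal I$ a nonzero coherent ideal. There is a sequence of blow-ups $W=W_0\leftarrow\dots\leftarrow W_N$ with the following properties. Put $E_0=E$, and let $E_{j+1}$ consist of the strict transform of $E_j$ and the inverse image of the centre in $W_j$. The centre in $W_j$ is smooth, nowhere dense, and has simple normal crossings with $E_j$. The pullback of $\mathcal I$ to $W_N$ is locally generated by a product of powers of equations of components of $E_N$.}
\medskip

\begin{lemma}\label{le:blow}
Let $g,g'\in R$, not both zero. The chart has an extension in which the ideal $(g,g')$ is generated by a monomial.
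\end{lemma}

\begin{proof}
Let $R$ be the local ring of $W$ at $\xi$. Shrink $W$ so that $g$, $g'$ and the $z_i$ are regular on it, and $z_1\cdots z_r=0$ is a simple normal crossings divisor $E$. Apply principalization to $(g,g')$.

We construct points $\xi_j\in W_j$ and successive extensions of the chart, whose rings are the local rings at the $\xi_j$. At each stage the marked elements will be equations of the components of $E_j$ through $\xi_j$, one for each component. At stage $N$ this proves the lemma, after a change of sign of the generator if necessary.

Consider one blow-up, and call the current ring $R$. If the current point is not on the centre, nothing changes. Otherwise the normal crossings condition gives a regular system of parameters $w_1,\dots,w_d$ of $R$ that includes the marked elements and in which the centre has ideal $(w_1,\dots,w_k)$. After changing the signs of some unmarked $w_i$, we can write $\varphi(w_i)=[\tau_i]$ with $\tau_i\in L$. For a marked $w_i$ we take $\tau_i$ to be its label. Renumber so that $\tau_1$ is the largest of $\tau_1,\dots,\tau_k$. The second condition on a scale gives
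\[
\tau_i=\tau_1c_i,\qquad c_i\in L,\quad 2\le i\le k .
\]

Put $y_i=w_i/w_1$. Since $w_1,\dots,w_k$ is a regular sequence, the ring $B=R[y_2,\dots,y_k]$ of the corresponding affine piece of the blow-up has the presentation
\[
B\cong R[Y_2,\dots,Y_k]/(w_1Y_i-w_i:\ 2\le i\le k).
\]
Hence $\varphi$ extends to $B$ by $\varphi(y_i)=[c_i]$. Let $R'$ be the localization of $B$ at the preimage of the maximal ideal of $D$. It is the local ring of the blow-up at a point above the current one, and $\varphi$ extends to a local homomorphism on it.

The components of the new divisor through this point have the following equations, which we mark:
\begin{itemize}
\item $w_1$, with label $\tau_1$;
\item $y_i$, with label $c_i$, for those $2\le i\le k$ such that $w_i$ was marked and $c_i$ is small;
\item $w_i$, with label $\tau_i$, for those $i>k$ such that $w_i$ was marked.
\end{itemize}
They are part of a regular system of parameters of $R'$. Indeed $w_1,w_{k+1},\dots,w_d$ is a regular sequence in $B$, and the quotient by it is the polynomial ring in $y_2,\dots,y_k$ over the residue field of $R$.

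It remains to check that the old marked elements keep their values. Only a marked $w_i$ with $2\le i\le k$ needs attention. If $c_i$ is small, then $y_i$ is marked. Otherwise $y_i$ is a unit with $\varphi(y_i)=c_i\in L^\times$. In both cases $w_i=w_1y_i$ is a monomial of value $\tau_1c_i=\tau_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lift}]
By Lemma~\ref{le:idem} we may assume $1+1\ne1$. Start from the chart with $R=\bQ$ and no marked element. The scale and all rings of charts are countable. We can therefore form a sequence of extensions in which Lemma~\ref{le:adjoin} is applied to every $a\in L$, and Lemma~\ref{le:blow} to every nonzero pair that occurs at any stage. Let $R_\infty$ be the union of the rings, $K$ its field of fractions, and $M$ the union of the sets of monomials. We obtain a local homomorphism $\varphi:R_\infty\to D$ and a surjective multiplicative map $\lambda:M\to L$.

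Every nonzero ideal $(g,g')$ of $R_\infty$ is generated by an element of $M$. Taking $g'=0$ shows that $R_\infty$ is the disjoint union of $M$, $-M$ and $\{0\}$. Since $R_\infty$ is local and $(g,g')$ is principal, one of $g,g'$ divides the other. So $R_\infty$ is a valuation ring of $K$.

Let $m,m'\in M$ with, say, $m'=mc$ and $c\in R_\infty$. Then $c\in M$. We have $\varphi(1+c)=[1+\lambda(c)]$, and $1+\lambda(c)$ is invertible in $L$. Thus $1+c$ is a unit, and is a monomial of value $1+\lambda(c)$. Consequently $m+m'=m(1+c)$ lies in $M$, and
\[
\lambda(m+m')=\lambda(m)+\lambda(m').
\]
So $M$ is the set of positive elements for an ordering of $R_\infty$, which extends to $K$. With $\lambda(0)=0$, the map $\lambda$ is a semiring homomorphism.

Finally we show that $R_\infty=O_K$. If $m\in M$, write $n=\lambda(m)+d$ for an integer $n$. Then $\varphi(n+1-m)=[1+d]\in L^\times$, so $m<n+1$. Conversely, a positive element of $K$ outside $R_\infty$ is $1/m$ for a nonunit $m\in M$. Then $\lambda(m)$ is small. For each $n$ we have $1=n\lambda(m)+d$ for some $d$, which cannot be small. Hence $\varphi(1-nm)=[d]\in L^\times$, and $1/m>n$.
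\end{proof}

\section{Derivation of the completeness result}\label{app:B}

Throughout this appendix $\succeq$ is rich and satisfies {\bf B1}--{\bf B3}.

\begin{lemma}\label{le:mono}
\begin{enumerate}
\item If $f\succeq f'$ are supported by $A$ and $g\succeq g'$ are supported by $A^c$, then $f+g\succeq f'+g'$.
\item If $B\subseteq A$, then $xB\preceq xA$.
\item If $y\preceq x$, then $yA\preceq xA$.
\item If $f$ is supported by $A$ and all its outcomes are $\preceq x$, then $f\preceq xA$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply {\bf B2} on $A$ and then on $A^c$. (2) Use (1) and $x(A\setminus B)\succeq o$. (3) By {\bf R2}, $y\sim xC$ for some $C$. By {\bf R1}, $z\sim xA$ for some $z$. Then {\bf B3} and (2) give $yA\sim zC\preceq z\sim xA$. (4) Replace the outcomes of $f$ on $A$ by $x$, one at a time, using (3) and {\bf B2}.
\end{proof}

Fix an outcome $t\succ o$. Until the end of Lemma~\ref{le:scale} we consider only outcomes $\preceq t$, and acts with such outcomes. Let $V$ be the totally ordered set of their indifference classes, and let $v(f)$ be the class of $f$. Its least element is $0=v(o)$. By Lemma~\ref{le:mono}, its greatest element is $1=v(t)$. Put $\pi(A)=v(tA)$. By {\bf R1}, every $a\in V$ is the class of an outcome. By {\bf R2} and {\bf B2}, respectively:
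\begin{gather}
\text{if $a\le\pi(A)$, then $a=\pi(B)$ for some $B\subseteq A$;}\label{eq:sub}\\
\text{if $\pi(A)\ge\pi(B)$ and $C\cap(A\cup B)=\emptyset$, then $\pi(A\cup C)\ge\pi(B\cup C)$.}\label{eq:add}
\end{gather}

\begin{lemma}\label{le:prod}
The formula $v(x)\pi(B)=v(xB)$ defines a commutative, associative and monotone product on $V$, with unit $1$ and absorbing element $0$. If $a\le b$, then $a=bc$ for some $c\in V$.
\end{lemma}

\begin{proof}
Let $v(x)=\pi(A)=a$ and $v(y)=\pi(B)=b$. {\bf B3}, applied to the prize $t$, gives $xB\sim yA$. The left side does not involve $y$ or $A$, and the right side does not involve $x$ or $B$. So the product is well defined and commutative. The claims about $0$ and $1$ are clear, and monotonicity is Lemma~\ref{le:mono}(3). For a general prize, {\bf B3} says that $(ab)c=(ac)b$. Hence $a(bc)=(bc)a=(ba)c=(ab)c$. The last claim is {\bf R2} with $A=S$.
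\end{proof}

Call an event $E$ \emph{fair} if $\pi(E)=\pi(E^c)$. Call $T$ a \emph{coin} for a finite subalgebra $\cG$ of $\cH$ if $\pi(A\cap T)=\pi(A\setminus T)$ for all $A\in\cG$. A coin is fair. Every $\cG$ has a coin: split each atom by {\bf R3}, take one half from each, and use~(\ref{eq:add}) one atom at a time. A coin for finitely many events means a coin for the algebra they generate.

\begin{lemma}\label{le:half}
\begin{enumerate}
\item All fair events have the same value $\eta$ under $\pi$.
\item If $T$ is a coin for $A$, then $\pi(A\cap T)=\pi(A\setminus T)=\eta\,\pi(A)$.
\item If $\eta a\le\eta b$, then $a\le b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $E$ be fair and let $T$ be a coin for $E$. Exchanging $E$ and $E^c$ if necessary, assume $\pi(E\cap T)\ge\pi(E^c\cap T)$. Then $\pi(E\setminus T)\ge\pi(E^c\cap T)$, and adding $E\cap T$ gives $\pi(E)\ge\pi(T)$ by~(\ref{eq:add}). Likewise $\pi(E\cap T)\ge\pi(E^c\setminus T)$, and adding $E^c\cap T$ gives $\pi(T)\ge\pi(E^c)$. So $\pi(E)=\pi(T)$. Any two fair events have a common coin.

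(2) Let $b=\pi(A\cap T)=\pi(A\setminus T)$, and choose outcomes with $v(x)=\eta$ and $v(y)=b$. The acts $x(A\cap T)$ and $yT$ both have class $\eta b$, and both are supported by $T$. The acts $x(A\setminus T)$ and $yT^c$ also have class $\eta b$, and are supported by $T^c$. By Lemma~\ref{le:mono}(1), $xA\sim y$. This says that $\eta\,\pi(A)=b$.

(3) Let $\pi(A)=a$ and $\pi(B)=b$, and let $T$ be a coin for both. By (2), $\pi(A\cap T)\le\pi(B\cap T)$ and $\pi(A\setminus T)\le\pi(B\setminus T)$. Apply Lemma~\ref{le:mono}(1).
\end{proof}

When there are disjoint events with $\pi(A)=a$ and $\pi(B)=b$, put $a\oplus b=\pi(A\cup B)$.

\begin{lemma}\label{le:sum}
\begin{enumerate}
\item $a\oplus b$ does not depend on the choice of $A$ and $B$.
\item If $f$ and $g$ have disjoint supports, then $v(f)\oplus v(g)$ is defined and equals $v(f+g)$.
\item If $a\oplus b$ is defined, then so is $ca\oplus cb$, and it equals $c(a\oplus b)$.
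\item Any three elements $\le\eta^2$ are the values under $\pi$ of three pairwise disjoint events.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $A',B'$ be another choice, and let $T$ be a coin for the four events. Lemma~\ref{le:half}(2) and~(\ref{eq:add}) give
\[
\eta\,\pi(A\cup B)=\pi\bigl((A\cap T)\cup(B\cap T)\bigr)=\pi\bigl((A\cap T)\cup(B\setminus T)\bigr),
\]
and similarly for $A',B'$. Now $\pi(A\cap T)=\eta a=\pi(A'\cap T)$ and $\pi(B\setminus T)=\eta b=\pi(B'\setminus T)$. By Lemma~\ref{le:mono}(1), the last expression is the same for both choices. Cancel $\eta$ by Lemma~\ref{le:half}(3).

(2) Let $f$ be supported by $A$ and $g$ by $A^c$. By Lemma~\ref{le:mono}(4) and {\bf R2}, $f\sim tB$ and $g\sim tC$ for some $B\subseteq A$ and $C\subseteq A^c$. Then $f+g\sim t(B\cup C)$ by Lemma~\ref{le:mono}(1).

(3) Apply (2) to $xA$ and $xB$, where $v(x)=c$.

(4) A fair event and a coin for it cut $S$ into four cells, each of value $\eta^2$. Apply~(\ref{eq:sub}) in three of them.
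\end{proof}

\begin{lemma}\label{le:scale}
$V$ embeds, with its order and its product, in a scale $L$ in which $\pi$ is finitely additive and
\[
v(f)=\sum_x v(x)\,\pi(f^{-1}(x)).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{le:half}(3) we may form fractions $a/\eta^n$ with $a\in V$, where $a/\eta^n$ is identified with $\eta a/\eta^{n+1}$. They are multiplied in the usual way, and are compared over a common denominator. This totally ordered monoid $L$ contains $V$. Define
\[
a/\eta^n+b/\eta^n=(a\oplus b)/\eta^n
\]
whenever $a\oplus b$ is defined. By Lemma~\ref{le:sum}(3), the result does not depend on $n$.

Any three elements of $L$ can be written over a common denominator with numerators $\le\eta^2$. By Lemma~\ref{le:sum}(4), addition is therefore everywhere defined and associative. It is commutative, $0$ is neutral, and distributivity is Lemma~\ref{le:sum}(3).

We have $a\le a\oplus b$ by Lemma~\ref{le:mono}(2). Conversely, let $a\le b=\pi(B)$. Choose $A\subseteq B$ with $\pi(A)=a$. Then $b=a\oplus\pi(B\setminus A)$. So the order of $L$ is the one defined by its addition. Quotients exist by Lemma~\ref{le:prod}. Finally $\eta+\eta=1$, so $1/\eta=2$ and $a/\eta^n\le2^n$. Thus $L$ is a scale. The formula for $v(f)$ follows from Lemmas~\ref{le:prod} and~\ref{le:sum}(2).
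\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Necessity of the postulates was shown in Section~\ref{sec:post}. For sufficiency, consider a pair $j=(\cG,Y)$. Here $\cG$ is a finite subalgebra of $\cH$, and $Y$ is a finite set of outcomes that contains $o$ and some outcome $\succ o$. Let $t$ be a best element of $Y$, and construct $L$ as above.

The elements $\pi(A)$ for $A\in\cG$ and $v(x)$ for $x\in Y$ lie in a countable subscale $L_j$. To obtain it, close under sums, products, and one chosen difference and quotient for each pair $a\le b$. Theorem~\ref{th:lift} gives an ordered field $K_j$ and a surjective homomorphism $\lambda:O_{K_j}^+\to L_j$.

For each atom $G$ of $\cG$, choose $q_G$ with $\lambda(q_G)=\pi(G)$, and let $q=\sum_Gq_G$. Then $\lambda(q)=1$, so $q>0$. Put $p_j(G)=q_G/q$, and extend $p_j$ additively to $\cG$. Applying $\lambda$ to $q\,p_j(G)=q_G$ shows that $\lambda(p_j(A))=\pi(A)$ for all $A\in\cG$.

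For $x\in Y$, choose $u_j(x)\in I_{K_j}$ with $\lambda(u_j(x))=v(x)$, and take $u_j(o)=0$. This is possible: if a preimage of $v(x)$ exceeds $1$, then $v(x)=1$ by monotonicity, and we may use $1$.

Let $a\approx_jb$ mean $\lambda(a)=\lambda(b)$. This is a rounding, and $a\gtrsim_jb$ holds exactly when $\lambda(a)\ge\lambda(b)$. For a $\cG$-measurable act $f$ with values in $Y$, Lemma~\ref{le:scale} gives $\lambda(U_j(f))=v(f)$. So we have represented $\succeq$ on all such acts.

The pairs $j$ are directed by inclusion. Choose an ultrafilter on them that contains each set $\{j':j'\ge j\}$. Extend $p_j$ and $u_j$ by zero outside $\cG$ and $Y$. Let $K$, $\approx$, $p$ and $u$ be the ultraproducts of the $K_j$, $\approx_j$, $p_j$ and $u_j$. Being an ordered field with a rounding is a first-order property. Each instance of additivity, and each comparison of two acts, involves finitely many events and outcomes, and is therefore correct for all large enough $j$. By \L o\'s's theorem, $(K,p,u,\approx)$ represents $\succeq$.
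\end{proof}

\section{Proof of Theorem~\ref{th:special}}\label{app:C}

\begin{proof}
We begin with parts~\ref{it:abs}--\ref{it:exact}. An absolute rounding allows a common summand to be cancelled, which gives {\bf B4}. A relative rounding allows a common positive factor to be cancelled, which gives {\bf B5}. Equality is both absolute and relative.

For the converses we return to the proof of Theorem~\ref{th:main}. Being absolute, being relative and being equality are first-order properties. It is therefore enough to obtain them for each $\approx_j$.

Assume {\bf B4}, and let $a+c=b+c$ in $L$. After multiplying by a power of the invertible element $\eta$, we may assume that $a,b,c$ are the values of pairwise disjoint events $A,B,C$. Then $t(A\cup C)\sim t(B\cup C)$, and {\bf B4} on $C^c$ gives $a=b$. So addition in $L$ is cancellative. Hence $\lambda(a+d)=\lambda(a)$ exactly when $\lambda(d)=0$, and $\approx_j$ is absolute.

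Assume {\bf B5}. Then $a<b$ and $c\ne0$ imply $ac<bc$ in $V$, and hence in $L$. In particular $L$ has no zero divisors. It follows that
\[
N=\{a\in O_{K_j}:\lambda(|a|)=0\}
\]
is a convex prime ideal of $O_{K_j}$. The quotient $O_{K_j}/N$ is an ordered domain, bounded by the integers, in which $0\le a\le b$ implies that $b$ divides $a$. So it is the ring of finite elements of its ordered field of fractions. The map $\lambda$ factors through its nonnegative part. Replacing $K_j$ by that field before choosing $p_j$ and $u_j$, we may assume that $\lambda(a)=0$ only for $a=0$. For $0<a\le b\le1$ we have $\lambda(a)=\lambda(b)\lambda(a/b)$, and $\lambda(b)$ can be cancelled. Hence $\approx_j$ is relative. If {\bf B4} also holds, then $\approx_j$ is absolute as well, and is therefore equality.

We turn to part~\ref{it:qual}. Suppose that the rounding is qualitative equivalence. It is relative, so {\bf B5} holds. For $x\succ o$, we have $xA\prec x$ exactly when $p(A^c)$ is not infinitesimal. If there is a partition into $n$ events as in {\bf B6}, then $p(E_i)\le2p(A^c)$ for each $i$, so $p(A^c)\ge1/(2n)$. Conversely, {\bf R3} splits any event into two parts, each with at most two thirds of its probability. When $p(A^c)$ is not infinitesimal, finitely many rounds of splitting give the required partition. So {\bf B6} holds.

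Now assume {\bf B5} and {\bf B6}, and take a representation with a relative rounding. Fix $x\succ o$. By {\bf R3}, $xE\sim xE^c$ for some $E$. {\bf B6}, with the partition $\{E,E^c\}$, shows that both bets are $\prec x$. One of the two events has probability at least $1/2$, so $1/2\not\approx1$. If $c\approx1$, then $c^n\approx1$, and so $c^n>1/2$, for all $n$. Thus $1-c$ is infinitesimal. Equivalent numbers are therefore qualitatively equivalent. In particular, indifferent acts have qualitatively equivalent expected utilities.

Finally let $f\prec g$. By {\bf R1} and {\bf R2}, there are $x$ and $A$ with $g\sim x$ and $f\sim xA\prec x$. {\bf B6} gives a partition into $n$ events with $xE_i\preceq xA^c$. Cancelling $u(x)$, we get $p(A^c)\gtrsim p(E_i)$, and so $p(E_i)\le2p(A^c)$. Therefore $p(A)\le1-1/(2n)$. So $U(x)$ is larger than $U(xA)$ and not qualitatively equivalent to it. By the previous paragraph, the same holds for $U(g)$ and $U(f)$. Thus $p$ and $u$ represent $\succeq$ with qualitative equivalence as the rounding.
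\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} S.~Arnborg and G.~Sj\"odin. Bayes rules in finite models. In \emph{Proc.\ ECAI}, 2000.

\bibitem{BM} E.~Bierstone and P.~D. Milman. Functoriality in resolution of singularities. \emph{Publ.\ RIMS}, 44:609--639, 2008. arXiv:math/0702375.

\bibitem{BBD} L.~Blume, A.~Brandenburger and E.~Dekel. Lexicographic probabilities and choice under uncertainty. \emph{Econometrica}, 59:61--79, 1991.

\bibitem{CH} F.~C. Chu and J.~Y. Halpern. Great expectations. Part II: Generalized expected utility as a universal decision rule. \emph{Artificial Intelligence}, 159:207--229, 2004.

\bibitem{DP} D.~Dubois and H.~Prade. Possibility theory as a basis for qualitative decision theory. In \emph{Proc.\ IJCAI}, 1995.

\bibitem{DPS} D.~Dubois, H.~Prade and R.~Sabbadin. Decision-theoretic foundations of qualitative possibility theory. \emph{European J.\ Oper.\ Res.}, 128:459--478, 2001.

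\bibitem{FS} H.~Fargier and R.~Sabbadin. Qualitative decision under uncertainty: back to expected utility. \emph{Artificial Intelligence}, 164:245--280, 2005.

\bibitem{FuSh} L.~Fuchs and S.~Shelah. Kaplansky's problem on valuation rings. \emph{Proc.\ Amer.\ Math.\ Soc.}, 105:25--30, 1989.

\bibitem{Ham} P.~J. Hammond. Non-Archimedean subjective probabilities in decision theory and games. \emph{Math.\ Social Sci.}, 38:139--156, 1999.

\bibitem{Haus} M.~Hausner. Multidimensional utilities. In \emph{Decision Processes}. Wiley, 1954.

\bibitem{HI} M.~Henriksen and J.~R. Isbell. Lattice-ordered rings and function rings. \emph{Pacific J.\ Math.}, 12:533--565, 1962.

\bibitem{Hil} D.~Hilbert. \emph{Grundlagen der Geometrie}. Teubner, 1899.

\bibitem{Hir} H.~Hironaka. Resolution of singularities of an algebraic variety over a field of characteristic zero. \emph{Ann.\ of Math.}, 79:109--326, 1964.

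\bibitem{KPS} C.~H. Kraft, J.~W. Pratt and A.~Seidenberg. Intuitive probability on finite sets. \emph{Ann.\ Math.\ Statist.}, 30:408--419, 1959.

\bibitem{KLST} D.~H. Krantz, R.~D. Luce, P.~Suppes and A.~Tversky. \emph{Foundations of Measurement}, volume~I. Academic Press, 1971.

\bibitem{LF} I.~H. LaValle and P.~C. Fishburn. State-independent subjective expected lexicographic utility. \emph{J.\ Risk and Uncertainty}, 5:217--240, 1992.

\bibitem{Leh96} D.~Lehmann. Generalized qualitative probability: Savage revisited. In \emph{Proc.\ UAI}, 1996. arXiv:cs/0202030.

\bibitem{LehTARK} D.~Lehmann. Nonstandard numbers for qualitative decision making. In \emph{Proc.\ TARK}, 1998. arXiv:cs/0202029.

\bibitem{Leh} D.~Lehmann. Expected qualitative utility maximization. arXiv:cs/0202023, 2002.

\bibitem{Luce} R.~D. Luce. \emph{Utility of Gains and Losses}. Erlbaum, 2000.

\bibitem{Mol} G.~Molnar. A Savage-like axiomatization for nonstandard expected utility. arXiv:1701.03500, 2017.

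\bibitem{Nar} L.~Narens. Measurement without Archimedean axioms. \emph{Philosophy of Science}, 41:374--393, 1974.

\bibitem{PA} A.~P. Pedersen and S.~A. Alexander. Formal power series representations in probability and expected utility theory. arXiv:2508.00294, 2025.

\bibitem{Sav} L.~J. Savage. \emph{The Foundations of Statistics}. Wiley, 1954.

\bibitem{Sch} M.~J. Schervish, T.~Seidenfeld, R.~Gong, J.~B. Kadane and R.~B. Stern. When no price is right. \emph{Review of Symbolic Logic}, published online 2024.

\bibitem{Weng} P.~Weng. Axiomatic foundations for a class of generalized expected utility: algebraic expected utility. In \emph{Proc.\ UAI}, 2006. arXiv:1206.6867.

\bibitem{Zar} O.~Zariski. Local uniformization on algebraic varieties. \emph{Ann.\ of Math.}, 41:852--896, 1940.

\end{thebibliography}

\end{document}
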